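# On the Exotics that the Deterministic Local Volatility Model Prices Consistently

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in continuous time, which exotics the local volatility model prices consistently with the vanilla market when volatility is stochastic, and by how much it can misprice the others. Consider the models that fit every vanilla option exactly and whose volatility stays within a factor $1\pm\varepsilon$ of the local volatility. Their extreme prices for a claim $F$ are the local volatility price $\pm\,\varepsilon R(F)+o(\varepsilon)$. Here $R(F)$ is the $L^1$ distance of the claim's cash gamma from the functions of time and spot. The payoff may be discontinuous. A claim has the same price in all calibrated models exactly when the stock and one static position in local volatility gadgets replicate it. For a class containing Asians, lookbacks and cliquets, this is equivalent to $R(F)=0$, and to a test that does not involve the volatility surface. For such claims the local volatility price is never an upper or lower bound, even locally, unless it is the only calibrated price.

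*Keywords*: Implied trees; Stochastic local volatility; Exotic options; Model risk; Static hedging; Market incompleteness.

## 1. Introduction

A common way to value an exotic option is to fit the process
$$dS_t=\sigma(t,S_t)S_t\,dW_t \tag{1.1}$$
to the vanilla options market [1] and take the expected payoff. Strobl [2] asked whether this deterministic local volatility function (DLVF) model remains consistent with the market when volatility is stochastic. He showed that, on trinomial trees with three or more steps, the claims admitting a second-order vanilla hedge form a proper subspace. He inferred that the defect survives in the continuum from computations on trees with at most five steps. This leaves two questions.

- **How large is the inconsistency in continuous time?** Theorem 1 gives its exact first-order size when all strikes and maturities are available as hedges.
- **Which claims escape it?** Theorem 2 identifies them by an exact replication formula. For the usual continuous payoffs, Theorem 3 shows that first-order consistency already forces consistency in every calibrated stochastic volatility model, however far from (1.1).

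The closest earlier results concern small perturbations. For smooth price functionals, Dupire [3] expressed the effect of a change of volatility through the path-dependent gamma, and built a vanilla hedge from its conditional mean. Fouque and Ren [4] expanded the uncertain volatility price of regular European payoffs in the width of the band, without calibration. Static hedging in that model goes back to Avellaneda and Parás [5]. Penalised expansions with finitely many options are in [6], other continuous-time sensitivities are in [7,8], and a perturbative comparison of local and stochastic volatility is in [9]. Sauldubois and Touzi [10], followed by [11], obtained first-order model risk under marginal constraints as a minimal norm, in discrete time and for differentiable criteria. Our problem has a continuum of marginal constraints, and the perturbed models must meet all of them exactly.

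On the second question, Atoyan [12] characterises model-free identities involving finitely many traded claims. Particular conjectures that local volatility gives an extreme price were refuted in [13,14]. Replication does not follow from pricing duality alone, since the outcomes of semi-static strategies need not form a closed space [15].

Section 2 defines the cash gamma of irregular payoffs. Section 3 constructs exactly calibrated models. Section 4 computes the mispricing, and Section 5 classifies the claims that have none.

## 2. Cash Gamma with and without Smoothness

Interest rates are zero and the horizon is $T$. We assume that $\hat\sigma(t,x)=\sigma(t,S_0e^x)$ is smooth, bounded and bounded away from zero, with bounded derivatives of all orders. Let $P$ be the law of (1.1), let $\mu_t$ be the law of $S_t$ under $P$, and put $a(t,s)=\sigma^2(t,s)s^2$. We use three convex sets of models.

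- $\mathcal M_\varepsilon$, for $0<\varepsilon\le\frac12$, consists of the laws of solutions of $dS=\theta_t\,\sigma(t,S)S\,dW$ with $\theta=1+\varepsilon h$ and $|h|\le1$. The process $h$ is progressive in an arbitrary filtration for which $W$ is a Brownian motion.
- $\mathcal C$, the *calibrated* models, consists of the laws of continuous martingales with marginals $\mu_t$ and $d\langle S\rangle=\theta_t^2a(t,S_t)dt$. Here $\theta$ may vanish or be unbounded.
- $\mathcal C_\varepsilon=\mathcal C\cap\mathcal M_\varepsilon$.

Payoffs are Borel functions of the path $X=\log(S/S_0)$, and $\|\cdot\|$ is the supremum norm. Each exponential moment of $\|X\|$ is bounded uniformly over these models. For $\mathcal C$ this follows from Doob's inequality for $S$ and $1/S$. We write $F_0=E_PF$ and $\|G\|_1=E_P\int_0^T|G_t|dt$. Constants $C$ may change from line to line.

Let $\operatorname{osc}_rF(\omega)=\sup_{\|\omega'-\omega\|<r}|F(\omega')-F(\omega)|$. Call $F$ **admissible** if, for some $\alpha>\frac12$,
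$$|F(\omega)|\le Ce^{C\|\omega\|},\qquad E_P\operatorname{osc}_rF\le Cr^\alpha\quad(0<r\le1).$$
Call $F$ **standard** if, for some finite measure $\nu$ on $[0,T]$,
$$|F(\omega)-F(\omega')|\le Ce^{C(\|\omega\|+\|\omega'\|)}\Big(\int|\omega-\omega'|\,d\nu+|\max\omega-\max\omega'|+|\min\omega-\min\omega'|\Big).$$
Standard payoffs are admissible. They include Asians, lookbacks, cliquets and options on discretely sampled variance. Digitals are admissible because $X_t$ has a bounded density for $t>0$. Barriers are treated in Section 4.1.

It is convenient to use the coordinate $U_t=\int_0^{X_t}dx/\hat\sigma(t,x)$, for which
$$dU=\theta\,dW+\big[\beta(t,U)+(\theta^2-1)\kappa(t,U)\big]dt .$$
Here $\kappa=-\frac12(\hat\sigma+\hat\sigma_x)$, and $\kappa,\kappa_u,\beta_u,\beta_{uu}$ are bounded. The change of coordinate is bi-Lipschitz on paths, and we also write $F(U)$ for the payoff.

Under $P$, define $\zeta$ by $F=F_0+\int_0^T\zeta\,dW$. Then $\zeta=\Sigma\Delta$, where $\Delta$ is the DLVF delta and $\Sigma=\sigma S$. Differentiating the pricing equation of the stock in $u$ gives
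$$d\Sigma=-2\kappa\Sigma\,dW-\beta_u\Sigma\,dt. \tag{2.1}$$

A **test process** is given by a partition $0=t_0<\dots<t_n=T$ and functions $k_j\in C_c^\infty\big((t_j,t_{j+1})\times(0,\infty)^{j+1}\big)$, through
$$k_t=k_j(t,Y_t,S_t),\qquad Y_t=(S_{t_1},\dots,S_{t_j}),\qquad t_j\le t<t_{j+1}.$$
By step approximation and mollification, the test processes bounded by one are $\|\cdot\|_1$-dense among the progressive processes bounded by one.

The next proposition is our technical tool. For smooth prices it reduces to the familiar expansions of [3,4]. The coupling in its proof is borrowed from Kulik and Scheutzow [16].

**Proposition 1.** *Every admissible $F$ has a progressive cash gamma $G=G^F$, linear in $F$ and with $\|G\|_1<\infty$, such that the following hold.*

*(a) $\sup_{Q\in\mathcal M_\varepsilon}|E_QF-F_0|\le\varepsilon\|G\|_1+o(\varepsilon)$.*

*(b) Let $Q_\varepsilon\in\mathcal M_\varepsilon$ have $h=k+O(\varepsilon)$ uniformly. Suppose either that $k$ is a test process, or that $k$ is a bounded Borel function of $(t,S_t)$ and the marginals of $Q_\varepsilon$ are at most $2\mu_t$. Then*
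$$E_{Q_\varepsilon}F=F_0+\varepsilon E_P\int_0^Tk_tG_t\,dt+o(\varepsilon).$$

*(c) Suppose $\zeta=\zeta_0+\int g\,dW+A$ on $[0,T']$, with $g\in L^2(dt\times P)$ and $A$ adapted, càdlàg and of square-integrable variation. Then $G=g+2\kappa\zeta$ on $[0,T']$.*

By (2.1), part (c) says that $G=a\Gamma$ when the martingale part of $d\Delta$ is $\Gamma dS$.

**Proof.** *Step 1: a nearby process with a density.* Fix a model in $\mathcal M_\varepsilon$, on a space with probability $\mathbb P$, and let $1\le\lambda\le\varepsilon^{-2}$. Put
$$y_t=\int_0^te^{-\lambda(t-s)}h_s\,dW_s,\qquad U^\lambda=U-\varepsilon y .$$
With $N=\int h\,dW$ we have $y_t=e^{-\lambda t}N_t+\int_0^t\lambda e^{-\lambda(t-s)}(N_t-N_s)ds$. Hence $\|y\|\le2\|N\|$. Kolmogorov's Hölder estimate for $N$ also gives, for $q\geq1$ and $0<\delta<\frac12$,
$$(E\|y\|^q)^{1/q}\le C_{q,\delta}\lambda^{-1/2+\delta}. \tag{2.2}$$
Moreover $dU^\lambda=d\tilde W+\beta(t,U^\lambda)dt$, where $\tilde W=W+\int\xi\,dt$ and
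$$\xi=\varepsilon\lambda y+\beta(t,U)-\beta(t,U^\lambda)+(\theta^2-1)\kappa(t,U),\qquad|\xi|\le C\varepsilon(1+\lambda|y|).$$

Itô's formula gives $2\lambda\int y^2dt\le T+2\int yh\,dW$. The exponential supermartingale of $2c\int yh\,dW$ then yields
$$E\exp\Big(c\lambda\int_0^Ty^2dt\Big)\le e^{cT}\qquad(0<c\le\lambda/2).$$
So $(\int\xi^2dt)^{1/2}$ is $O(\varepsilon\sqrt\lambda)$ in every $L^q$. Also, any prescribed exponential moment of $\int\xi^2dt$ is bounded for small $\varepsilon$, uniformly in $\lambda$ and $h$.

By Girsanov's theorem, $\tilde W$ is a Brownian motion and $U^\lambda$ has the DLVF law under a measure $\tilde{\mathbb P}$, with
$$Z=d\mathbb P/d\tilde{\mathbb P}=\exp\Big(\int\xi\,d\tilde W-\tfrac12\int\xi^2dt\Big).$$
For small $\varepsilon$, any prescribed moments of $Z$ and $1/Z$ are bounded, and $Z-1$ is $O(\varepsilon\sqrt\lambda)$ in any prescribed $L^q(\tilde{\mathbb P})$. Thus, for fixed $p>1$ and any Borel $\Psi\in L^p(P)$,
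$$|E\Psi(U^\lambda)-E_P\Psi|\le C\varepsilon\sqrt\lambda\,\|\Psi\|_{L^p(P)}. \tag{2.3}$$

*Step 2: the cost of the replacement.* Fix $\alpha'\in(\frac12,\min(\alpha,1))$. Interpolation between $L^1$ and $L^2$ gives $p>1$ with $\|\operatorname{osc}_{3r}F\|_{L^p(P)}\le Cr^{\alpha'}$ for $r\le1$. Choose $\delta$ so that $\rho=\alpha'(1-2\delta)-\frac12>0$. Set $r=\lambda^{-1+2\delta}$, so that $r^{\alpha'}=\lambda^{-1/2-\rho}$, and define
$$F_r(\omega)=\frac1r\int_r^{2r}\sup_{\|\omega'-\omega\|<s}F(\omega')\,ds .$$
Then $|F_r-F|\le\operatorname{osc}_{3r}F$. Inclusion of balls shows that
$$|F_r(\omega')-F_r(\omega)|\le r^{-1}\|\omega'-\omega\|\operatorname{osc}_{3r}F(\omega)\qquad\text{if }\|\omega'-\omega\|<r.$$

Let $\lambda\le\lambda'\le\min(2\lambda,\varepsilon^{-2})$ and $D=\|U^\lambda-U^{\lambda'}\|$. By (2.2) with large $q$, $\mathbb P(D\ge r)^{1/2}\le C\varepsilon\lambda^{-1/2}$. Hölder's inequality therefore gives
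$$|EF_r(U^\lambda)-EF_r(U^{\lambda'})|\le C\varepsilon\lambda^{-1/2+\delta}r^{\alpha'-1}+C\varepsilon\lambda^{-1/2}\le C\varepsilon\lambda^{-\rho}.$$
By (2.3), the corresponding difference for $F-F_r$ is at most $C\varepsilon\sqrt\lambda\,r^{\alpha'}=C\varepsilon\lambda^{-\rho}$. At $\lambda=\varepsilon^{-2}$, the same tail estimate gives
$$|EF(U)-EF(U^\lambda)|\le Cr^{\alpha'}+C\varepsilon\lambda^{-1/2}\le C\varepsilon\lambda^{-\rho}.$$
Summing over successive doublings of $\lambda$, we obtain
$$|EF(U)-EF(U^\lambda)|\le C\varepsilon\lambda^{-\rho}\qquad(1\le\lambda\le\varepsilon^{-2}). \tag{2.4}$$

*Step 3: linearisation at fixed $\lambda$.* Under $P$, let $m^\lambda$ be the martingale integrand of $\int_0^Te^{-\lambda t}(\lambda+\beta_u)\zeta_t\,dt$. Put $G_t^\lambda=2\kappa\zeta_t+e^{\lambda t}m^\lambda_t$, which is square-integrable. The Itô isometry gives
$$E\int hG^\lambda dt=E\int\zeta\big[(\lambda+\beta_u)y+2\kappa h\big]dt \tag{2.5}$$
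for bounded progressive $h$. This holds for the DLVF process in any filtration in which its driving noise is Brownian, with $y$ built from that noise.

Apply this under $\tilde{\mathbb P}$, with $\tilde y$ built from $\tilde W$. Taylor's formula gives, in $L^2$,
$$Z-1=\int\xi\,d\tilde W+O_\lambda(\varepsilon^2),\qquad \xi=\varepsilon\big[(\lambda+\beta_u)\tilde y+2\kappa h\big]+O_\lambda(\varepsilon^2),$$
with the coefficients evaluated along $U^\lambda$. Since $EF(U^\lambda)-F_0=\tilde E[(F(U^\lambda)-F_0)(Z-1)]$, equations (2.4) and (2.5) give, uniformly over $\mathcal M_\varepsilon$,
$$EF(U)-F_0=\varepsilon\tilde E\int h_tG_t^\lambda(U^\lambda)dt+O(\varepsilon\lambda^{-\rho})+O_\lambda(\varepsilon^2). \tag{2.6}$$

*Step 4: the limit in $\lambda$.* In both cases of (b), $h-k(U^\lambda)\to0$ boundedly in $dt\times\tilde{\mathbb P}$-measure. In the second case, to see this, first approximate $k$ by continuous functions in $L^1(dt\,d\mu_t)$. So the expectation on the right of (2.6) tends to $E_P\int kG^\lambda dt$.

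Each test process with $|k|\le1$ defines a model with $h=k$, by solving a Lipschitz equation on each interval of its partition. Comparing (2.6) for two values of $\lambda$, and taking the supremum over $k$, gives
$$\|G^\lambda-G^{\lambda'}\|_1\le C(\lambda^{-\rho}+\lambda'^{-\rho}).$$
Let $G$ be the limit. Letting $\varepsilon\to0$ and then $\lambda\to\infty$ in (2.6) proves (a) and (b).

*Step 5: identification.* In (2.5), take $h$ vanishing after some time strictly before $T'$. As $\lambda\to\infty$, the $\beta_u$ term tends to zero by (2.2), and the integral beyond $T'$ is exponentially small. Since $\lambda y\,dt=h\,dW-dy$, integration by parts gives
$$E\int_0^{T'}\zeta\lambda y\,dt=E\int_0^{T'}gh\,dt+E\int_0^{T'}y\,dA-E[\zeta_{T'}y_{T'}].$$
The last two terms tend to zero by (2.2). This proves (c). $\Box$

## 3. Stochastic Volatilities that Fit the Vanilla Market

### 3.1. *Local volatility gadgets*

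For $\gamma\in C_c^\infty((0,T)\times(0,\infty))$ put
$$w(t,s)=\int(s-K)^+\frac{\gamma(t,K)}{a(t,K)}dK,\qquad\Phi_\gamma=-\int_0^T\big(w_t+\tfrac12\gamma\big)(t,S_t)\,dt .$$
The claim $\Phi_\gamma$ is a static portfolio of calls with a smooth, compactly supported weight in strike and maturity. In every model, Itô's formula gives
$$\Phi_\gamma=\int_0^Tw_s\,dS+\Pi_\gamma,\qquad\Pi_\gamma=\frac12\int_0^T\gamma(t,S_t)(\theta_t^2-1)\,dt. \tag{3.1}$$
Thus $\Phi_\gamma$ costs nothing, and its cash gamma is $\gamma(t,S_t)$ by Proposition 1(c). Following [17], we call $\Pi_\gamma$ a position in *local volatility gadgets*.

For $Q\in\mathcal C$ we have $E_Q\Phi_\gamma=0$ for every $\gamma$. Hence the familiar calibration condition holds:
$$E_Q[\theta_t^2\mid S_t]=1\quad\text{for almost every }t. \tag{3.2}$$
It follows that $E_Q|\Pi_\gamma|\le\|\gamma\|_1$. So $\Pi_\gamma$ is defined for every $\gamma\in L^1(dt\,d\mu_t)$ and has mean zero. It is an $L^1(Q)$ limit of delta-hedged call portfolios, uniformly over $Q\in\mathcal C$.

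### 3.2. *Constructing the models*

Call a process $k$ **centred** if $E_P[k_t\mid S_t]=0$ for almost every $t$. A centred perturbation of volatility satisfies (3.2) only to first order, because it changes the law under which the conditional expectation is taken. One usually restores (3.2) through a McKean equation, as in [18]. For test processes, the correction can instead be computed under $P$.

We use the superposition principle [19, Theorem 2.5]. Suppose a weakly continuous family of probability measures $m_t$ on $\mathbb R^d$ solves the forward equation for a Borel diffusion matrix $c$, with $\iint|c|\,dm_t\,dt<\infty$. Then the martingale problem for $c$ has a solution with marginals $m_t$.

**Lemma 1.** *Let $k$ be a centred test process with $\sup|k|<1$. For small $\varepsilon$ there is $Q_\varepsilon\in\mathcal C_\varepsilon$ with $h=k+O(\varepsilon)$ uniformly.*

**Proof.** For $t_j<t<t_{j+1}$, let $p(t,z,s)$ be the density of $(Y_t,S_t)$ under $P$. It is smooth and positive. Define
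$$b=\frac{\partial_s^2(akp)}{2p},\qquad\Lambda_t=\int_0^tb(v,Y_v,S_v)\,dv,\qquad\ell(t,Y_t,S_t)=E_P[\Lambda_t\mid Y_t,S_t].$$
All three are bounded, because $k$ has compact support. The model will have
$$\theta^2=1+\frac{2\varepsilon k}{1+2\varepsilon\ell}. \tag{3.3}$$

Centring means $\int kp\,dz=0$, so $E_P[b_t\mid S_t]=0$. By the Markov property,
$$E_P[\Lambda_t\varphi(S_t)]=0\quad\text{for all bounded }\varphi. \tag{3.4}$$
For small $\varepsilon$, the formula $m_t(\varphi)=E_P[(1+2\varepsilon\Lambda_t)\varphi(Y_t,S_t)]$ therefore defines probability measures. Itô's formula and two integrations by parts give
$$\frac d{dt}m_t(\varphi)=E_P\big[(1+2\varepsilon\ell+2\varepsilon k)\tfrac12a\varphi_{ss}\big]=m_t\big(\tfrac12a\theta^2\varphi_{ss}\big).$$

The superposition principle gives a process on each $[t_j,t_{j+1}]$ with these marginals and with $Y$ constant. Its terminal law, with the last coordinate duplicated, is the initial law on the next interval. Concatenate these processes by conditional distributions. The result has volatility (3.3), so $\theta=1+\varepsilon k+O(\varepsilon^2)$. By (3.4), its spot has exactly the law $\mu_t$ at every time. $\Box$

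**Lemma 2.** *Centred test processes with $\sup|k|<1$ are $\|\cdot\|_1$-dense among centred progressive processes with $|h|\le1$.*

**Proof.** Approximate $h$ by a test process $g$ with $|g|\le1$. A bar denotes conditional expectation given $S_t$. The function $\bar g$ is smooth with compact support, and $\|\bar g\|_1\le\|g-h\|_1$.

On each interval take a smooth, compactly supported cutoff $0\le\chi(Y_t)\le1$, with $\chi=1$ on the first interval. Then
$$k=\frac{g\bar\chi-\chi\bar g}{1+\sqrt{\bar g^2+\delta^2}}$$
is a centred test process with $\sup|k|<1$. As $\chi\uparrow1$ and $\delta\downarrow0$, it tends to $(g-\bar g)/(1+|\bar g|)$, which is within $2|\bar g|$ of $g$. $\Box$

## 4. Mispricing in the Calibrated Worlds

Define the **residual gamma** of an admissible claim by
$$R(F)=\inf_{\gamma\in L^1(dt\,d\mu_t)}E_P\int_0^T\big|G^F_t-\gamma(t,S_t)\big|\,dt .$$
This is a seminorm in $F$. The infimum is attained at a conditional median $\gamma^*$ of $G^F_t$ given $S_t$.

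**Theorem 1.** *For every admissible $F$,*
$$\sup_{Q\in\mathcal C_\varepsilon}E_QF=F_0+\varepsilon R(F)+o(\varepsilon),\qquad\inf_{Q\in\mathcal C_\varepsilon}E_QF=F_0-\varepsilon R(F)+o(\varepsilon).$$
*Static call portfolios achieve this constant, in the limit, even against uncalibrated models:*
$$\inf_{\gamma\in C_c^\infty}\ \limsup_{\varepsilon\to0}\ \frac1\varepsilon\sup_{Q\in\mathcal M_\varepsilon}\big|E_Q(F-\Phi_\gamma)-F_0\big|=R(F).$$

**Proof.** Proposition 1(a), applied to $F-\Phi_\gamma$, bounds the last $\limsup$ by $\|G-\gamma\|_1$. Smooth $\gamma$ are dense, and $E_Q\Phi_\gamma=0$ on $\mathcal C_\varepsilon$. So none of the three deviations exceeds $R(F)$ to first order.

For the converse, let $h^*=\operatorname{sign}(G-\gamma^*)$ where $G\ne\gamma^*$. Where $G=\gamma^*$, give $h^*$ a value in $[-1,1]$, depending on $(t,S_t)$, that makes it centred. This is possible because $\gamma^*$ is a median. Then
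$$E_P\int h^*G\,dt=E_P\int h^*(G-\gamma^*)\,dt=R(F).$$
By Lemma 2, there are centred test processes with $\sup|k|<1$ for which $E_P\int kG\,dt$ is arbitrarily close to $R(F)$. Apply Lemma 1 and Proposition 1(b) to $k$ and to $-k$. $\Box$

Dynamic trading in vanillas cannot improve on this. Take any initial capital and any hedge whose gains have mean zero in each model. By Theorem 1, its mean error is at least $\varepsilon R(F)-o(\varepsilon)$ in absolute value in some calibrated model.

### 4.1. *Example: a knock-out option*

Let $F=f(S_T)\mathbf 1_{\tau>T}$, where $\tau$ is the hitting time of $B>S_0$ and $f$ is Lipschitz on $(0,B]$.

To check admissibility, let $\tau_r$ be the hitting time of $Be^{-r}$ for small $r$. Given $\tau_r<T$, the probability of not exceeding $Be^r$ by time $T$ is at most $Cr/\sqrt{T-\tau_r}$, by a time change to Brownian motion with drift. Also $P(T-v\le\tau_r\le T)\le C\sqrt v$. Indeed, on this event $X_T$ ends within $C\sqrt v$ of the level with conditional probability at least $\frac12$, and $X_T$ has a bounded density. Together these give $E_P\operatorname{osc}_rF\le Cr(1+|\log r|)$.

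Let $V(t,s)$ be the DLVF price of the surviving option. Its derivatives in $\log s$ are bounded up to the barrier for $t\le T'<T$. So Proposition 1(c) gives $G_t=aV_{ss}\mathbf 1_{t<\tau}$. Let $p_{\rm alive}$ and $p_{\rm dead}$ be the densities of $S_t$ on $\{\tau>t\}$ and $\{\tau\le t\}$. Then
$$R(F)=\int_0^T\!\!\int_0^Ba\,|V_{ss}|\,\min(p_{\rm alive},p_{\rm dead})\,ds\,dt .$$
The best vanilla hedge offsets the whole gamma where the option is more likely alive than dead, and none of it elsewhere. Both densities are positive below $B$. Hence $R(F)=0$ only if $V$ is affine in $s$, that is, only if $f(s)=c(B-s)$.

## 5. Hedging an Exotic Option in Every Calibrated World

### 5.1. *Consistent prices and exact replication*

**Theorem 2.** *For admissible $F$, the following statements are equivalent.*

1. *$E_QF=F_0$ for every $Q\in\mathcal C$.*
2. *There is a single $\gamma\in L^1(dt\,d\mu_t)$ such that, for every $Q\in\mathcal C$,*
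$$F=F_0+\int_0^TH^Q\,dS+\Pi_\gamma\qquad Q\text{-a.s.} \tag{5.1}$$
*for some predictable $H^Q$ whose gains process is a $Q$-martingale.*

*In this case $G_t^F$ is a function of $(t,S_t)$, and that function can be taken as $\gamma$.*

**Proof.** Taking expectations gives $2\Rightarrow1$. Assume 1. Theorem 1 gives $R(F)=0$, so $G_t=\gamma(t,S_t)$.

Fix $Q\in\mathcal C$. By Yor's theorem [20], the terminal values of those stochastic integrals of $S$ that are martingales form a closed subspace of $L^1(Q)$. By the Hahn–Banach theorem, it suffices to prove
$$E_Q[Z(F-F_0-\Pi_\gamma)]=0 \tag{5.2}$$
for every bounded $Z$ annihilating this subspace. Equation (5.2) holds for constant $Z$, so we may assume $E_QZ=0$ and $|Z|\le1$.

Then $\hat Q=(1+Z/2)Q$ is a martingale measure, which need not be calibrated. We compensate for this with a second model. Put
$$n_0(t,s)=E_Q[1+Z/2\mid S_t=s],\qquad n_1(t,s)=E_Q[(1+Z/2)\theta_t^2\mid S_t=s].$$
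Both lie in $[\frac12,\frac32]$, by (3.2). Subtract $\delta$ times the forward equation of $\hat Q$ from that of $P$. This shows that the measures $(1-\delta n_0)\mu_t/(1-\delta)$ solve the forward equation with local variance
$$a\,\frac{1-\delta n_1}{1-\delta n_0}.$$
For small $\delta$, the superposition principle gives $Q_\delta\in\mathcal M_\delta$ with these marginals and with $h=\frac12(n_0-n_1)+O(\delta)$.

The mixture $\delta\hat Q+(1-\delta)Q_\delta$ is calibrated, so it prices $F$ at $F_0$. By Proposition 1(b), as $\delta\to0$,
$$E_{\hat Q}F-F_0=-\frac{1-\delta}{\delta}\big(E_{Q_\delta}F-F_0\big)\longrightarrow\frac12E_P\int\gamma\,(n_1-n_0)\,dt=E_{\hat Q}\Pi_\gamma .$$
The left side does not depend on $\delta$, which proves (5.2). $\Box$

### 5.2. *Does the first order decide?*

A claim with $R(F)=0$ could conceivably carry volatility risk of higher order. We show that standard claims do not. The key is a pathwise bound on the part of the re-hedging that gamma does not explain.

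**Lemma 3.** *Let $F$ be standard and $T'<T$. Under $P$, on $[0,T']$, $\zeta$ has a version satisfying*
$$d\zeta=(G-2\kappa\zeta)\,dW-\beta_u\zeta\,dt-dA, \tag{5.3}$$
*where $A$ is adapted and càdlàg, with total variation at most $Ce^{C\|X\|}$.*

**Proof.** Fix $T''\in(T',T)$. Let $y$ be adapted and absolutely continuous, with bounded derivative $\dot y$, with $y_0=0$, and with $y=0$ from $T''$ on. Girsanov's theorem gives
$$\lim_{\varepsilon\to0}\varepsilon^{-1}E\big[F(U+\varepsilon y)-F(U)\big]=E\int\zeta(\dot y-\beta_uy)\,dt=:J(y).$$
The maximum and minimum of $X$ are almost surely attained at unique times $\tau^+$ and $\tau^-$. Since $F$ is standard,
$$|J(y)|\le E\Big[L\Big(\int|y|\,d\nu+|y_{\tau^+}|+|y_{\tau^-}|\Big)\Big],\qquad L=Ce^{C\|X\|}.$$

We replace the right side by an adapted expression. Write $\overline X,\underline X$ for the running extremes, and $L_t=Ce^{C\sup_{v\le t}|X_v|}$ with a larger constant. For small $r$, let $\tau_j$ be the time at which $X$ first hits $jr$, and suppose $\tau_j\le T''$. Optional stopping for $S$ and $S^2-\langle S\rangle$ gives two conditional bounds:

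- the probability of leaving $(jr-1,\,jr+r)$ at the bottom is at most $Cr$;
- the mean time until $X$ leaves this interval, stopped at $T$, is at most $Cr$.

Markov's inequality bounds the probability of staying inside until $T$ by $Cr/(T-T'')$. After an exit at the bottom, the strong Markov property controls $L$. Hence
$$E\big[L\,\mathbf 1_{\overline X_T<(j+1)r}\mid\mathcal F_{\tau_j}\big]\le rL_{\tau_j}.$$
Multiply by $|y_{\tau_j}|\mathbf 1_{\tau_j\le T''}$, sum over $j\geq0$, and let $r\to0$. The last $\tau_j$ before $T$ tends to $\tau^+$, so $E[L|y_{\tau^+}|]\le E\int|y|L_t\,d\overline X$. The minimum is treated in the same way. Therefore
$$|J(y)|\le E\int|y|\,dK,\qquad dK=L_t\,(d\nu+d\overline X-d\underline X).$$

The Hahn–Banach theorem gives an optional $\chi$ with $|\chi|\le1$ such that $J(y)=E\int y\,dA$, where $A=\int\chi\,dK$. Put $N=\zeta+\int\beta_u\zeta\,dt+A$. Integration by parts gives $E\int N\dot y\,dt=0$.

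Now choose $\dot y$ freely on $[0,T']$, and constant on $[T',T'']$ so that $y_{T''}=0$. This shows that $N_t=E[\bar N\mid\mathcal F_t]$ for almost every $t\le T'$, where $\bar N\in L^2$ is the average of $N$ over $[T',T'']$. So $dN=g\,dW$, and Proposition 1(c) gives $g=G-2\kappa\zeta$. $\Box$

A **continuation** from time $t$ is a continuous process $\eta$ on $[t,T]$ such that $\eta_t=0$, $e^\eta$ is a martingale, and $\|\eta\|$ has all exponential moments. The path $\omega\otimes\eta$ follows the past $\omega$ up to $t$, and $\omega_t+\eta$ afterwards.

**Theorem 3.** *For standard $F$, the following statements are equivalent.*

1. *For some $\varepsilon>0$, the DLVF model maximises or minimises $E_QF$ over $\mathcal C_\varepsilon$.*
2. *$R(F)=0$.*
3. *For any $t\in(0,T)$ and any two pasts with $\omega_t=\omega'_t$, the mean of $F(\omega\otimes\eta)-F(\omega'\otimes\eta)$ is the same for all continuations $\eta$.*
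4. *$E_QF=F_0$ for every $Q\in\mathcal C$.*
5. *$F$ is replicated by the stock and one static gadget position, as in (5.1).*

**Proof.** Theorem 1 gives $1\Rightarrow2$, and Theorem 2 gives $4\Leftrightarrow5$. The implication $4\Rightarrow1$ is immediate.

Let $V(t,\omega)$ be the mean of $F(\omega\otimes\eta)$ under the DLVF continuation. It is continuous, has exponential growth, and equals $F$ at $t=T$.

$2\Rightarrow3$. Draw two DLVF pasts on $[0,t]$, conditionally independent given their common endpoint. Give them the same DLVF future. Each full path has law $P$, so (5.3) holds for both. After $t$ their cash gammas agree, by 2. Subtracting and using (2.1), we find that the difference of deltas $H=(\zeta-\zeta')/\Sigma$ satisfies
$$dH=-\Sigma^{-1}d(A-A')\quad\text{on }[t,T'].$$
Thus, for almost every pair of pasts and almost every DLVF future $\eta$,
$$V(T',\omega\otimes\eta)-V(T',\omega'\otimes\eta)=V(t,\omega)-V(t,\omega')+\int_t^{T'}H\,dS. \tag{5.4}$$
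The supremum and the variation of $H$ are at most $C(\omega,\omega')e^{C\|\eta\|}$. In particular, the integral is defined pathwise by integration by parts.

Fix such a pair. Take an arbitrary continuation, with coordinates $S$ and $U$. With an independent Brownian motion $W^\circ$ started from zero at $t$, solve
$$d\hat U=dW^\circ+\lambda(U-\hat U)\,dv,\qquad\hat U_t=U_t .$$
Conditionally on $U$, the law of $\hat U$ is equivalent to Wiener measure, and hence to the DLVF law. So (5.4) holds along $\hat U$ and its stock price $\hat S$. Also $\|\hat U\|\le\|U\|+2\|W^\circ\|$, and $\hat U\to U$ uniformly as $\lambda\to\infty$.

The integral $\int H(\hat U)\,dS$ has mean zero, because $H(\hat U)$ is adapted and $S$ is a martingale. The variation bound gives
$$E\Big|\int H(\hat U)\,d(\hat S-S)\Big|\le CE\big[e^{C\|\hat U\|}\,\|\hat S-S\|\big]\longrightarrow0 .$$
So, for every continuation, the left side of (5.4) has mean $V(t,\omega)-V(t,\omega')$.

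The law of the pair of pasts has full support in $\{\omega_t=\omega'_t\}$, again by equivalence with Wiener measure. Continuity extends the identity of means to every such pair. Letting $T'\uparrow T$ proves 3.

$3\Rightarrow4$. Taking the DLVF continuation shows that the common mean in 3 is $V(t,\omega)-V(t,\omega')$. Now use a continuation that follows a given $\eta$ until $t'$ and is DLVF afterwards. This shows that
$$EV(t',\omega\otimes\eta)-V(t,\omega)\quad\text{depends on }\omega\text{ only through }\omega_t. \tag{5.5}$$

Let $Q\in\mathcal C$, and let $\pi=(t_i)$ be a partition. Following Brunick and Shreve [21], let $Q^\pi$ draw each block $S|_{[t_i,t_{i+1}]}$ from its $Q$-law conditional on $S_{t_i}$ alone. Each block has the same law under $Q^\pi$ as under $Q$, and $Q^\pi\in\mathcal C$. By (5.5), the mean of $V(t_{i+1},X)-V(t_i,X)$ depends only on the law of the block. Summing over $i$ gives
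$$E_QF=E_{Q^\pi}F.$$

It remains to choose partitions with $Q^\pi\to P$. Put $q_t=(\theta_t^2-1)a(t,S_t)$. This process is integrable, and $E_Q[q_t\mid S_t]=0$ for almost every $t$, by (3.2). Translations are continuous in $L^1$. Averaging over the offset therefore gives equally spaced grids, with mesh $|\pi|\to0$, such that this identity holds at their interior points and
$$\sum_{i\ge1}\int_{t_i}^{t_{i+1}}E_Q|q_v-q_{t_i}|\,dv\to0 .$$
With $I_i=\int_{t_i}^{t_{i+1}}q\,dv$, it follows that $\sum_iE\big|E[I_i\mid S_{t_i}]\big|\to0$.

Under $Q^\pi$, the variables $I_i-E[I_i\mid S_{t_i}]$ are martingale differences. Truncating $q$ at a level $M$ bounds the expected maximum of their absolute partial sums by
$$2M\sqrt{T|\pi|}+2E_Q\int|q|\mathbf 1_{|q|>M}\,dt .$$
The same truncation controls the fluctuations inside blocks. Hence $\langle S\rangle-\int a\,dt\to0$ uniformly in probability under $Q^\pi$.

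The laws $Q^\pi$ are therefore tight. Every limit solves the martingale problem of (1.1), and so equals $P$. Since $F$ is continuous and the exponential moments are uniform, $E_{Q^\pi}F\to F_0$. $\Box$

### 5.3. *Examples*

Statement 3 does not mention $\sigma$. So **the consistently priced standard exotics are the same for every local volatility surface satisfying our assumptions**.

To show that a claim is not among them, it suffices to compare the frozen continuation $\eta=0$ with a diffusing one.

- **Lookback $\max S$.** Take pasts with maxima $m<m'$. The payoff difference is $m'-m$ when frozen, and has a strictly smaller mean when diffusing.
- **Continuously averaged Asian call with strike $K>0$.** Take one past whose accrued average already exceeds $K$, and another that finishes at the money when frozen. The difference is a constant minus an Asian put. That put is worthless when frozen and valuable when diffusing.
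- **The claim $\varphi(S_{t_1})(S_T-K)^+$**, with $0<t_1<T$, $K>0$, and $\varphi$ bounded, Lipschitz and non-constant. Suitable pasts meeting after $t_1$ give a non-zero multiple of a call.

All of these have $R(F)>0$. The last family shows that the consistently priced claims have infinite codimension among standard claims.

### 5.4. *Calibrating to quoted exotics*

One remedy proposed in [2] is to add quoted exotics to the calibration. Its effect can now be computed.

**Proposition 2.** *Let $\Psi=(\Psi_1,\dots,\Psi_m)$ be standard claims quoted at their DLVF prices, and let $F$ be admissible. Over the models in $\mathcal C_\varepsilon$ that also match these quotes, the extreme prices of $F$ are*
$$F_0\pm\varepsilon\min_{c\in\mathbb R^m}R(F-c\cdot\Psi)+o(\varepsilon).$$

**Proof.** By Theorem 3, combinations with $R(c\cdot\Psi)=0$ are matched automatically. Discarding them, we may assume $R(c\cdot\Psi)\ge c_0|c|$ with $c_0>0$. Theorem 1, applied to $F-c\cdot\Psi$, gives the upper bound.

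For the lower bound, consider the convex sets
$$K_\varepsilon=\big\{\varepsilon^{-1}(E_Q-E_P)(\Psi,F):Q\in\mathcal C_\varepsilon\big\}\subset\mathbb R^{m+1}.$$
By Theorem 1, their support functions $s_\varepsilon(c,b)$ converge to $R(c\cdot\Psi+bF)$. By convexity the convergence is uniform on the unit sphere. So, for small $\varepsilon$, the projection of $K_\varepsilon$ on $\mathbb R^m$ contains a neighbourhood of zero.

The concave function $x\mapsto\sup\{z:(x,z)\in K_\varepsilon\}$ then has a supergradient $c_\varepsilon$ at zero, and its value there is $s_\varepsilon(-c_\varepsilon,1)$. This value is bounded above, and is at least $c_0|c_\varepsilon|/2-C$. Hence $c_\varepsilon$ is bounded, and the value equals $R(F-c_\varepsilon\cdot\Psi)+o(1)$. This settles the supremum. For the infimum, replace $F$ by $-F$. $\Box$

By the infinite codimension found above, no finite list of such quotes completes the market, even to first order.

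## 6. Discussion and Conclusions

The inconsistency found on finite trees in [2] persists in continuous time. It is of first order in the width of the volatility band, and its coefficient is the residual gamma $R(F)$, which can be computed within the DLVF model itself.

For standard claims there are only two cases. Either the stock and one static gadget position replicate the claim in every calibrated model, or calibrated models arbitrarily close to the DLVF model price it strictly higher and strictly lower. No standard claim is protected to first order while remaining exposed at a higher order.

These conclusions have the following limits.

- The reference volatility is smooth and non-degenerate, and stock prices do not jump.
- Theorem 1 gives no rate for its $o(\varepsilon)$ term.
- The gadget position in Theorem 2 is independent of the model, but it is in general a limit of hedged call portfolios. The stock position is constructed separately in each model.
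- Theorem 3 is proved for standard payoffs. We do not assert it for all admissible ones.

## References

[1] B. Dupire, Pricing with a smile, *Risk* 7 (1994).

[2] K. Strobl, On the consistency of the deterministic local volatility function model ('implied tree'), arXiv preprint (January 2000).

[3] B. Dupire, Functional Itô calculus, *Quant. Finance* 19 (2019).

[4] J.-P. Fouque and B. Ren, Approximation for option prices under uncertain volatility, *SIAM J. Financial Math.* 5 (2014).

[5] M. Avellaneda and A. Parás, Managing the volatility risk of portfolios of derivative securities: the Lagrangian uncertain volatility model, *Appl. Math. Finance* 3 (1996).

[6] S. Herrmann, J. Muhle-Karbe and F. T. Seifried, Hedging with small uncertainty aversion, *Finance Stoch.* 21 (2017); S. Herrmann and J. Muhle-Karbe, Model uncertainty, recalibration, and the emergence of delta–vega hedging, same volume.

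[7] D. Bartl, A. Neufeld and K. Park, Sensitivity of robust optimization problems under drift and volatility uncertainty, arXiv:2311.11248.

[8] Y. Jiang and J. Obłój, Sensitivity of causal distributionally robust optimization, arXiv:2408.17109.

[9] F. Monciaud and A. Reghai, Singular exotic perturbation, *Risk*.

[10] N. Sauldubois and N. Touzi, First order martingale model risk and semi-static hedging, arXiv:2410.06906.

[11] N. Sauldubois, Model risk static-hedging: a constrained distributionally robust optimization approach, arXiv:2601.20139.

[12] T. Atoyan, Model-free trading and hedging with continuous price paths, arXiv:1809.00149.

[13] M. Beiglböck, P. Friz and S. Sturm, Is the minimum value of an option on variance generated by local volatility?, arXiv:1001.4031.

[14] B. Acciaio and J. Guyon, Inversion of convex ordering: local volatility does not maximize the price of VIX futures, *SIAM J. Financial Math.* 11 (2020).

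[15] B. Acciaio, M. Larsson and W. Schachermayer, The space of outcomes of semi-static trading strategies need not be closed, *Finance Stoch.* 21 (2017).

[16] A. Kulik and M. Scheutzow, Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach, arXiv:1808.06050.

[17] I. Kani, E. Derman and M. Kamal, Trading and hedging local volatility, *J. Financial Engineering* 6 (1997).

[18] V. Tissot-Daguette, Pricing with passion: the local occupied volatility (LOV) model, arXiv:2604.26151.

[19] D. Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, *Electron. J. Probab.* 21 (2016).

[20] M. Yor, Sous-espaces denses dans $L^1$ ou $H^1$ et représentation des martingales, *Séminaire de Probabilités XII* (1978).

[21] G. Brunick and S. Shreve, Mimicking an Itô process by a solution of a stochastic differential equation, *Ann. Appl. Probab.* 23 (2013).
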